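\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\OmS}{\overline\Omega_A\mathsf S}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Sch\"utzenberger group via words of minimum rank]
{The Sch\"utzenberger group of a minimal subshift via words of minimum rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20M05. Secondary 20E18, 37B10, 57M05}

\keywords{free profinite semigroup, minimal subshift, Rauzy graph,
  fundamental group, finite covering, rank of a word}

\begin{abstract}
  Every minimal subshift determines, up to isomorphism, a maximal
  subgroup of a free profinite semigroup. Almeida and Costa proved
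  that this group can be recovered from the Rauzy graphs of the
  subshift, by completing their fundamental groups and passing to the
  inverse limit. We give a short self-contained proof of their
  theorem, which also yields its version for groupoids. It rests on a
  counting argument: the value in a finite monoid of the label of a
  long path can be read off by lifting the path to a finite covering
  of the Rauzy graph.
\end{abstract}

\maketitle

\section{Introduction}

The free profinite semigroup $\OmS$ records the behavior of words over
a finite alphabet $A$ in all finite semigroups at once. Much of what
is known about its maximal subgroups comes from a link with symbolic
dynamics discovered by Almeida~\cite{A05}, to which the
book~\cite{ACKPbook} is devoted. An irreducible subshift $\X$ singles
out a regular $\mathcal J$-class $J(\X)$ of $\OmS$. The maximal
subgroups in this class are copies of a single profinite group
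$G(\X)$, the \emph{Sch\"utzenberger group} of~$\X$. It has been
studied for substitutive subshifts~\cite{A05,AC13}, for sofic
subshifts~\cite{CS11}, and more recently for $S$-adic
subshifts~\cite{ACG1,ACG2}.

A description valid for all minimal subshifts was obtained by Almeida
and Costa~\cite[Corollary~8.13]{AC16}: one has
$G(\X)\cong\varprojlim\hat\Pi_{2n}(\X,x)$, where $\hat\Pi_{2n}(\X,x)$
is the profinite completion of the fundamental group of the Rauzy
graph of order $2n$, based at the central block of a point $x\in\X$.
They deduce it from an isomorphism of
groupoids~\cite[Theorem~8.12]{AC16}. Limits of this kind also occur as
\'etale fundamental groups of tiling spaces~\cite{GLS}.

The proof in~\cite{AC16} is the only earlier one known to us. It
starts from the structure theory of $J(\X)$ and from the theorem that
the infinite profinite paths of $\X$ form a groupoid~\cite{A05,AC09}.
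It identifies a local group of that groupoid with $G(\X)$ by means of
return words and of a theorem of Margolis, Sapir and Weil on finite
codes. The hard step is the injectivity of the natural mapping to the
limit of the fundamental groupoids. For that step, auxiliary profinite
groupoids are built from the subshifts of finite type
approximating~$\X$. Homomorphisms into them are shown to factor
through the fundamental groups, and to yield a uniformly convergent
sequence of approximations to the labeling.

In this paper we prove the theorem (Corollary~\ref{c:main}) and the
groupoid isomorphism (Theorem~\ref{t:groupoid}) without any of these
tools. Let $\varphi$ be a homomorphism from $A^+$ to a finite
monoid~$M$. By uniform recurrence, the sets $M\varphi(u)$ have the
same size for all long blocks $u$ of~$\X$. Right multiplication by
letters therefore gives bijections between them, and these bijections
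define a finite covering of a Rauzy graph. The value of $\varphi$ on
the label of a long path is the endpoint of one of its lifts, and so
it depends only on the homotopy class of the path
(Proposition~\ref{p:covering}). This settles the hard step. That the
infinite profinite paths form a groupoid, with local group $G(\X)$,
then comes out as a consequence.

Words of minimum rank are a classical tool of automata
theory~\cite{BPR10}. The least $\mathcal J$-class of a finite monoid
reached by a recurrent language has been used in the study of bifix
codes~\cite{BDPRR12,ACKP20} and of densities of rational
languages~\cite{BGP25}. Closest to our use of it
is~\cite[Lemma~8.4]{AC16}, which implies that all long blocks of a
minimal subshift are mapped into one $\mathcal J$-class. Our
contribution is to turn this stabilization into a finite covering from
which the theorem follows directly. The mappings $\hat\mu$ and
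$\hat h$ below are those of~\cite{AC09,AC16}. The three auxiliary
lemmas are also known, and we include direct proofs of them.

\section{Profinite completions}

This section collects standard material; see~\cite{A95,ACKPbook} for
semigroups and~\cite{J96} for semigroupoids.

\subsection{Semigroupoids}

Graphs are directed, and paths are directed and nonempty. Two edges
are \emph{coterminal} if they have the same source and the same
target. A \emph{semigroupoid} $S$ is a graph with an associative
product of consecutive edges, written from left to right. We denote by
$S(v,w)$ its set of edges from $v$ to~$w$. A semigroup is a
semigroupoid with one vertex, and the paths of a graph $\Gamma$ form a
semigroupoid~$\Gamma^+$.

Let $S$ have finitely many vertices. By a \emph{quotient} of $S$ we
mean one that keeps the vertices and identifies only coterminal edges.
The \emph{profinite completion} $\hat S$ is the inverse limit of the
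finite quotients of~$S$. It is compact Hausdorff, and $S(v,w)$ has
dense image in $\hat S(v,w)$. A homomorphism $\varphi$ from $S$ to a
finite semigroupoid, or to an inverse limit of such, extends uniquely
to a continuous homomorphism $\hat\varphi$ on~$\hat S$.

\subsection{Pseudowords}

For a finite alphabet $A$, the completion of $A^+$ is the free
profinite semigroup $\OmS$, whose elements are called
\emph{pseudowords}. The words are isolated points of $\OmS$, and the
remaining pseudowords form an ideal. The closure of a rational
language is open~\cite[Theorem~3.6.1]{A95}. In particular, to have a
given word as a prefix, as a suffix, or as a factor is a clopen
condition on pseudowords.

Two pseudowords are \emph{$\mathcal J$-equivalent} if each is a factor
of the other, and \emph{$\mathcal H$-equivalent} if each is both a
prefix and a suffix of the other. As in every semigroup, the maximal
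subgroups are the $\mathcal H$-classes of the idempotents.

\subsection{Fundamental groupoids}\label{s:groupoids}

Let $\Gamma$ be a finite graph which is \emph{strongly connected}:
there is a path from every vertex to every vertex. Its
\emph{fundamental groupoid} $\Pi$ is the free groupoid on $\Gamma$, so
that every graph homomorphism from $\Gamma$ to a groupoid extends
uniquely to~$\Pi$. The group $\Pi(v,v)$ is the fundamental group of
$\Gamma$ at~$v$. Quotients of $\Pi$ are groupoids, whence so
is~$\hat\Pi$.

The group $\hat\Pi(v,v)$ is the profinite completion of $\Pi(v,v)$,
because every homomorphism from $\Pi(v,v)$ to a finite group extends
to~$\Pi$. Indeed, choose $t_w\in\Pi(v,w)$ for each vertex $w$, with
$t_v$ the identity. Sending $g\in\Pi(w,w')$ to $t_wgt_{w'}^{-1}$ then
defines a retraction of $\Pi$ onto $\Pi(v,v)$.

\begin{Lemma}[{cf.~\cite[Lemma~2.3]{AC16}}]\label{l:onto}
  The natural homomorphism $\Gamma^+\to\Pi$ induces an onto
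  homomorphism between the profinite completions.
\end{Lemma}

\begin{proof}
  By compactness, it suffices to show that the image $P$ of $\Gamma^+$
  in a finite quotient $F$ of $\Pi$ is all of~$F$. Given an edge $f$
  of $P$, there is an edge $g$ of $P$ such that $fg$ is a loop. For
  some $k\geq2$, the power $(fg)^k$ is an identity, and so
  $f^{-1}=g(fg)^{k-1}\in P$. Thus $P$ is a subgroupoid containing the
  image of~$\Gamma$, which generates~$F$.
\end{proof}

\section{Minimal subshifts and their Rauzy graphs}

A \emph{subshift} is a nonempty closed subset of $A^{\mathbb Z}$ that
is mapped onto itself by the shift. From here on, $\X$ is a subshift
which is \emph{minimal} for inclusion. Let $L$ be the set of its
\emph{blocks}, the words $x_{[i,j]}=x_i\cdots x_j$ with $x\in\X$ and
$i\leq j$. Minimality amounts to \emph{uniform recurrence}: each block
is a factor of all sufficiently long
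blocks~\cite[Theorem~1.5.9]{Lo02}. In particular, for all $u,u'\in L$
there is $z\in A^+$ with $uzu'\in L$.

Let $\overline L$ be the closure of $L$ in $\OmS$. By definition,
$J(\X)$ is the $\mathcal J$-class of those elements of $\overline L$
that have every element of $\overline L$ as a factor, and $G(\X)$ is
any maximal subgroup contained in $J(\X)$. Up to isomorphism of
profinite groups, the choice does not matter.

For $n\geq1$, the \emph{Rauzy graph} $\Sigma_{2n}$ has the blocks of
length $2n$ as vertices and those of length $2n+1$ as edges. An edge
goes from its prefix of length $2n$ to its suffix of length~$2n$. This
graph is finite and strongly connected. Labeling each edge by its
middle letter gives a homomorphism
$\mu_n\colon\Sigma_{2n}^+\to A^+$. We split each vertex as $v=v^-v^+$,
with $|v^-|=|v^+|=n$.

\begin{Rmk}\label{r:paths}
  The edges of a path from $v$ to $w$ with label $u$ are the
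  successive factors of length $2n+1$ of the word $v^-uw^+$. Hence a
  word $u$ labels at most one path from $v$ to~$w$. It labels one
  exactly when $v^-uw^+$ begins with $v$, ends with $w$, and has all
  its factors of length $2n+1$ in~$L$. In that case, if $|u|\geq n$,
  then $u$ begins with $v^+$ and ends with~$w^-$.
\end{Rmk}

Let $\Pi_{2n}$ be the fundamental groupoid of $\Sigma_{2n}$, and let
$h_n\colon\Sigma_{2n}^+\to\Pi_{2n}$ be the natural homomorphism.
Writing $\hat\Sigma_{2n}$ for the completion of $\Sigma_{2n}^+$, we
obtain continuous homomorphisms
\[
  \OmS\xleftarrow{\ \hat\mu_n\ }\hat\Sigma_{2n}
  \xrightarrow{\ \hat h_n\ }\hat\Pi_{2n}.
\]
The uniqueness in Remark~\ref{r:paths} survives completion.

\begin{Lemma}[{cf.~\cite[Proposition~4.6]{AC09}}]\label{l:faithful}
  The labeling $\hat\mu_n$ is injective on each set
  $\hat\Sigma_{2n}(v,w)$.
\end{Lemma}

\begin{proof}
  Let $\psi\colon\Sigma_{2n}^+\to F$ be a finite quotient, and let $E$
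  consist of the edges of $F$ and a new identity $1_v$ at~$v$. For
  $u\in A^+$, let $\varphi(u)$ be the set of pairs $(f,f\psi(p))$,
  where $f\in E$ and $p$ is a path with label $u$ starting at the
  target of~$f$. Then $\varphi$ is a homomorphism from $A^+$ to the
  finite monoid of binary relations on~$E$.

  If $s$ is a path from $v$ to $w$, then, by Remark~\ref{r:paths},
  $\hat\psi(s)$ is the only $f\in F(v,w)$ such that
  $(1_v,f)\in\hat\varphi(\hat\mu_n(s))$. By density, the same is true
  for all $s\in\hat\Sigma_{2n}(v,w)$, since $\hat\psi$ and
  $\hat\varphi\circ\hat\mu_n$ are locally constant. So $\hat\mu_n(s)$
  determines $\hat\psi(s)$ for every $\psi$, and hence it
  determines~$s$.
\end{proof}

Call an edge of $\hat\Sigma_{2n}$ \emph{infinite} if its label is not
a word. The infinite edges form a closed ideal, and the other edges
are the paths. Since there are only finitely many paths of each
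length, an infinite edge is a limit of coterminal paths of length at
least~$n$.

For $m\geq n$, erasing $m-n$ letters at both ends of each block
defines a graph homomorphism $\Sigma_{2m}\to\Sigma_{2n}$ that
preserves labels. This makes $(\hat\Sigma_{2n})_n$ and
$(\hat\Pi_{2n})_n$ into inverse systems, compatibly with $\hat\mu_n$
and~$\hat h_n$. Both limits have vertex set $\X$, a point $x$ being
identified with the sequence of its central blocks
$x^{(n)}=x_{[-n,n-1]}$. Let $\hat\Sigma_\infty$ be the closed
subsemigroupoid of $\varprojlim\hat\Sigma_{2n}$ with vertex set $\X$
whose edges are the compatible sequences of infinite edges. In the
limit, we get continuous homomorphisms
\[
  \OmS\xleftarrow{\ \hat\mu\ }\hat\Sigma_\infty
  \xrightarrow{\ \hat h\ }\varprojlim\hat\Pi_{2n}.
\]

For $x\in\X$, let $G_x$ be the set of pseudowords that have no factor
in $A^+\setminus L$ and that, for every $k\geq1$, begin with
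$x_{[0,k-1]}$ and end with $x_{[-k,-1]}$.

\begin{Lemma}[{cf.~\cite[Theorem~5.7]{AC16}}]\label{l:labels}
  The labeling $\hat\mu$ maps $\hat\Sigma_\infty(x,x)$ bijectively
  onto~$G_x$.
\end{Lemma}

\begin{proof}
  Let $s\in\hat\Sigma_\infty(x,x)$. For each $n$, the pseudoword
  $\hat\mu(s)$ is a limit of labels of loops at $x^{(n)}$ of length at
  least~$n$. By Remark~\ref{r:paths}, these labels begin with
  $x_{[0,n-1]}$, end with $x_{[-n,-1]}$, and have all their factors of
  length $n$ in~$L$. These conditions are clopen and $n$ is arbitrary,
  so $\hat\mu(s)\in G_x$.

  Conversely, let $u\in G_x$ and fix~$n$. Every word $z$ close enough
  to $u$ begins with $x_{[0,2n-1]}$, ends with $x_{[-2n,-1]}$, and has
  all its factors of length $2n+1$ in~$L$. A factor of length $2n+1$
  of $x_{[-n,-1]}\,z\,x_{[0,n-1]}$ then occurs in $x_{[-n,2n-1]}$, in
  $z$, or in $x_{[-2n,n-1]}$. By Remark~\ref{r:paths}, $z$ labels a
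  loop at~$x^{(n)}$. By compactness, $u$ labels a loop $s_n$ of
  $\hat\Sigma_{2n}$ at $x^{(n)}$, which is infinite because $u$ has
  arbitrarily long prefixes. This loop is unique by
  Lemma~\ref{l:faithful}. Hence the sequence $(s_n)_n$ is compatible,
  and it is the only element of $\hat\Sigma_\infty(x,x)$ with
  label~$u$.
\end{proof}

\section{The covering defined by the words of minimum rank}

The next proposition is the heart of the proof. Mappings between the
sets $Q_v$ are written on the right.

\begin{Prop}\label{p:covering}
  Let $\varphi$ be a homomorphism from $A^+$ to a finite monoid~$M$.
  For all sufficiently large $n$, there are subsets $Q_v\subseteq M$
  and elements $c_v\in Q_v$, indexed by the vertices of $\Sigma_{2n}$,
  and a homomorphism $\theta$ from $\Pi_{2n}$ to the finite groupoid
  whose edges from $v$ to $w$ are the bijections $Q_v\to Q_w$, such
  that
  \begin{equation}\label{eq:lift}
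    \varphi(\mu_n(p))=c_v\cdot\theta(h_n(p))
  \end{equation}
  for every vertex $v$ and every path $p$ of length at least $n$
  starting at~$v$.
\end{Prop}

\begin{proof}
  Define the \emph{rank} of a word $u$ to be the cardinality of
  $M\varphi(u)$. Extending $u$ on the left replaces this set by a
  subset, and extending $u$ on the right replaces it by an image. So
  the rank of a word is at most that of each of its factors. Let $z$
  be a block whose rank $r$ is minimum among blocks. By uniform
  recurrence, for all sufficiently large $n$, every block of length at
  least $n$ contains $z$, and therefore has rank~$r$. It follows that
  \begin{equation}\label{eq:suffix}
    M\varphi(u)=M\varphi(u')
    \quad\text{if $u\in L$ and $u'$ is a suffix of $u$ of length $n$,}
  \end{equation}
  since the first set is contained in the second and both have $r$
  elements.

  Put $Q_v=M\varphi(v^-)$. For an edge from $v$ to $w$ with label $a$,
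  the word $v^-a$ is a block with suffix $w^-$, and
  so~\eqref{eq:suffix} gives $Q_v\varphi(a)=Q_w$. As $Q_v$ and $Q_w$
  both have $r$ elements, right multiplication by $\varphi(a)$ is a
  bijection $Q_v\to Q_w$. Assign this bijection to the edge, and let
  $\theta$ be the extension of this assignment to the free
  groupoid~$\Pi_{2n}$. For every path $p$, the bijection
  $\theta(h_n(p))$ is then right multiplication by
  $\varphi(\mu_n(p))$.

  Applying~\eqref{eq:suffix} to the block $v=v^-v^+$, we get
  $Q_v\varphi(v^+)=M\varphi(v^+)$. Hence there is $c_v\in Q_v$ with
  $c_v\varphi(v^+)=\varphi(v^+)$. If $p$ starts at $v$ and has length
  at least $n$, then its label begins with $v^+$, so that
  $\varphi(\mu_n(p))=c_v\varphi(\mu_n(p))$. This
  is~\eqref{eq:lift}.
\end{proof}

In geometric terms, the sets $Q_v$ are the fibers of an $r$-sheeted
covering of $\Sigma_{2n}$ with monodromy $\theta$, and the lift of $p$
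that starts at $c_v$ ends at $\varphi(\mu_n(p))$.

\section{The group $G(\X)$ as a limit of profinite fundamental groups}

We first treat all base points together.

\begin{Thm}[{\cite[Theorem~8.12]{AC16}}]\label{t:groupoid}
  For every minimal subshift $\X$, the semigroupoid
  $\hat\Sigma_\infty$ is a groupoid, and
  $\hat h\colon\hat\Sigma_\infty\to\varprojlim\hat\Pi_{2n}$ is an
  isomorphism of topological groupoids.
\end{Thm}

\begin{proof}
  The mapping $\hat h$ is a continuous homomorphism from a compact
  semigroupoid to a profinite groupoid, and it is the identity on
  vertices. It is therefore enough to prove that it is bijective on
  edges.

  Let $(g_n)_n$ be an edge of $\varprojlim\hat\Pi_{2n}$, and let $K_n$
  be the compact set of infinite edges mapped to $g_n$ by~$\hat h_n$.
  By Lemma~\ref{l:onto}, we have $g_n=\hat h_n(s)$ for some edge~$s$.
  If $p$ is a closed path at the source of $s$, then
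  $p^\omega=\lim p^{k!}$ is an infinite idempotent loop. Its image in
  $\hat\Pi_{2n}$ is an identity, whence $p^\omega s\in K_n$. Thus the
  $K_n$ form an inverse system of nonempty compact Hausdorff spaces.
  Its limit is nonempty, which shows that $\hat h$ is onto.

  Now let $s=(s_n)_n$ and $t=(t_n)_n$ be edges with
  $\hat h(s)=\hat h(t)$; in particular, they are coterminal. Given a
  homomorphism $\varphi$ from $A^+$ to a finite monoid, take $n$ and
  $\theta$ as in Proposition~\ref{p:covering}, and let $v$ be the
  source of $s_n$ and~$t_n$. By continuity,
  formula~\eqref{eq:lift} extends to infinite edges, so that
  \[
    \hat\varphi(\hat\mu(s))
    =c_v\cdot\hat\theta(\hat h_n(s_n))
    =c_v\cdot\hat\theta(\hat h_n(t_n))
    =\hat\varphi(\hat\mu(t)).
  \]
  As $\varphi$ is arbitrary, we get $\hat\mu(s)=\hat\mu(t)$.
  Lemma~\ref{l:faithful}, applied to each coordinate, gives $s=t$.
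\end{proof}

\begin{Rmk}
  In~\cite{AC16}, the semigroupoid $\hat\Sigma_\infty$ is introduced
  by removing the finite paths from the free profinite semigroupoid on
  the profinite graph $\varprojlim\Sigma_{2n}$. For minimal $\X$, that
  free profinite semigroupoid is $\varprojlim\hat\Sigma_{2n}$, by a
  result of~\cite{AC09} recalled in~\cite[Theorem~4.3]{AC16}. The two
  definitions therefore agree. This fact serves only to match the
  statements, and none of our proofs uses it.
\end{Rmk}

It remains to restrict to one vertex. Write $\hat\Pi_{2n}(\X,x)$ for
the group $\hat\Pi_{2n}(x^{(n)},x^{(n)})$. As seen in
Subsection~\ref{s:groupoids}, it is the profinite completion of the
fundamental group of $\Sigma_{2n}$ at~$x^{(n)}$.

\begin{Cor}[{\cite[Corollary~8.13]{AC16}}]\label{c:main}
  Let $\X$ be a minimal subshift and let $x\in\X$. Then $G_x$ is a
  maximal subgroup contained in $J(\X)$, and there are isomorphisms of
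  profinite groups
  \[
    G(\X)\cong G_x\cong\varprojlim\hat\Pi_{2n}(\X,x).
  \]
\end{Cor}

\begin{proof}
  By Lemma~\ref{l:labels} and Theorem~\ref{t:groupoid}, the compact
  semigroup $\hat\Sigma_\infty(x,x)$ is topologically isomorphic both
  to $G_x$ and to $\varprojlim\hat\Pi_{2n}(\X,x)$. In particular,
  $G_x$ is a group. Being defined in terms of prefixes, suffixes and
  factors, it is also a union of $\mathcal H$-classes. Hence it is a
  maximal subgroup of $\OmS$, and it suffices to check that it
  meets~$J(\X)$.

  For each $k\geq1$, choose a block of the form
  $x_{[0,k-1]}z_kx_{[-k,-1]}$. An accumulation point $u$ of this
  sequence lies in $\overline L\cap G_x$. By uniform recurrence, every
  block is a factor of some prefix $x_{[0,k-1]}$ of~$u$. The set of
  factors of $u$ is closed, by compactness, and so it
  contains~$\overline L$. Thus $u\in J(\X)$.
\end{proof}

\end{document}
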